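\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsfonts,amssymb,mathrsfs,enumerate}

\def\Kscr{\mathscr{K}}
\def\Lscr{\mathscr{L}}
\def\Ccal{\mathcal{C}}
\def\Hcal{\mathcal{H}}
\def\Pcal{\mathcal{P}}
\def\Ucal{\mathcal{U}}
\def\Wcal{\mathcal{W}}
\def\Zcal{\mathcal{Z}}
\def\CC{\mathbb{C}}
\def\BB{\mathbb{B}}
\def\RR{\mathbb{R}}
\def\s{\mathbb{S}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf\LARGE The Minkowski problem and constant curvature surfaces with prescribed conformal structure}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
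\end{center}

\vspace*{0.7cm}

\begin{quote}
{\small
\noindent{\bf Abstract}\hspace*{0.1cm}
Alarc\'on and Souam classified the surfaces of Gauss curvature $1$ in $\RR^3$ whose Gauss map is a harmonic diffeomorphism from some circular domain onto a finitely punctured sphere. We prove that the circular domain can be prescribed arbitrarily, the disc being the only exception. For $m\geq3$ boundary circles, the map sending a surface to its conformal structure is proper of degree $m-1$, so the conformal structure does not determine the surface. We also extend the classification to arbitrary compact sets of punctures of length zero, and to hypersurfaces with finitely many punctures in every dimension.

\vspace*{0.2cm}
\noindent{\bf Keywords}\hspace*{0.1cm} Constant Gauss curvature, Minkowski problem, circular domains, harmonic diffeomorphisms, capillary surfaces, mapping degree.

\vspace*{0.2cm}
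\noindent{\bf Mathematics Subject Classification (2020)}\hspace*{0.1cm} 53C42, 53C43, 52A20, 30C20, 35J96.
}
\end{quote}

\section{Introduction}

Write $\s^n$ for the unit sphere of $\RR^{n+1}$, $\sigma$ for its area measure, and $\overline\CC$ for the Riemann sphere. By a {\em circular domain} we mean the complement in $\overline\CC$ of finitely many pairwise disjoint closed round discs of positive radius. A {\em $K$-surface} is an immersed surface in $\RR^3$ with Gauss curvature $1$. Its second fundamental form defines its {\em extrinsic conformal structure}, for which the Gauss map is harmonic \cite{GM}.

Given distinct points $p_1,\dots,p_m\in\s^2$, Alarc\'on and Souam \cite[Theorem 1.1]{AS2} proved that there are a circular domain $U$ and a $K$-surface with extrinsic conformal structure $U$, whose Gauss map is a diffeomorphism onto $\s^2-\{p_1,\dots,p_m\}$, exactly when
\begin{equation}\label{eq:EC}
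\sum_{j=1}^m a_jp_j=0\quad\text{for some } a_1,\dots,a_m>0.
\end{equation}
Each solution $a=(a_j)$ of \eqref{eq:EC} gives one such surface up to translations, and all of them arise in this way. Together with $m$ planar discs of areas $a_j$, the surface bounds a convex body which is {\em smooth}, that is, has $\Ccal^1$ boundary.

The domain $U$ is not controlled in this theorem. Nor is it controlled in the earlier construction of harmonic diffeomorphisms by maximal graphs \cite{AS1}, or in the later extension to other contact angles \cite{AS3}. This suggests two questions.
{\em
\begin{enumerate}
\item[\sf (Q1)] Which circular domains $U$ occur? Does $U$ determine the surface?
\item[\sf (Q2)] Does the theorem hold for infinite sets of punctures, or in higher dimensions?
\end{enumerate}
}
G\'alvez, Hauswirth, and Mira \cite[Problem 1]{GHM} asked the analogue of {\sf (Q1)} for a different class, the closed convex $K$-surfaces with finitely many conical points, and observed that thin annuli do not occur there. For the present class we know of no result on {\sf (Q1)} beyond the rotational case $m=2$.

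Our main result answers {\sf (Q1)}. Let $\Pcal_m$ be the space of pairs $(p,a)$ satisfying \eqref{eq:EC}, with the $p_j$ distinct, modulo rotations. Equivalently, it is the space of the above surfaces, with numbered ends, modulo direct rigid motions. Let $\Ucal_m$ be the space of circular domains with $m$ numbered boundary circles, modulo M\"obius transformations. The extrinsic conformal structure defines a map $\Phi:\Pcal_m\to\Ucal_m$. For $m\geq3$ both spaces are orientable manifolds of dimension $3m-6$.

\begin{theorem}\label{th:main}
Let $U$ be any circular domain with $m\geq1$ boundary circles. Then {\sf (i)} and {\sf (ii)} are equivalent:
\begin{enumerate}[\sf (i)]
\item $U$ is the extrinsic conformal structure of a $K$-surface whose Gauss map is a harmonic diffeomorphism from $U$ onto an $m$-punctured sphere.
\item $m\geq2$.
\end{enumerate}
Furthermore, if $m\geq3$, then
\begin{enumerate}[\sf (I)]
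\item $\Phi$ is continuous and proper and, for suitable orientations, has degree $m-1$, and
\item the domains with at least $m-1$ preimages under $\Phi$ form a dense subset of $\Ucal_m$ with non-empty interior.
\end{enumerate}
\end{theorem}

The next two results concern {\sf (Q2)}. A {\em $K$-hypersurface} is an immersed hypersurface of $\RR^{n+1}$ whose principal curvatures are positive with product $1$. Gauss maps are always outer. A puncture of the Gauss image is {\em removable} if the support function extends smoothly to a neighborhood of it.

\begin{theorem}\label{th:sets}
Let $E\subset\s^2$ be compact with $\Hcal^1(E)=0$. The $K$-surfaces $S$ whose Gauss map is a diffeomorphism onto $\s^2-E$ correspond bijectively, up to translations, to the finite Borel measures $\nu\geq0$ on $E$ with $\int p\,d\nu=0$. The surface $S$ is an open subset of the boundary of a smooth convex body with area measure $\sigma+\nu$, and the non-removable punctures are the points of the support of $\nu$.
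\end{theorem}

For finite $E$ this is the classification in \cite{AS2}.

\begin{theorem}\label{th:dim}
Let $n\geq3$ and let $p_1,\dots,p_m\in\s^n$ be distinct. There is a $K$-hypersurface whose Gauss map is a diffeomorphism onto $\s^n-\{p_1,\dots,p_m\}$, with no removable puncture, if and only if \eqref{eq:EC} holds. For a solution $a$ of \eqref{eq:EC}, let $\Kscr_a$ be the convex body with area measure $\sigma+\sum a_j\delta_{p_j}$. Then
\begin{enumerate}[\sf (I)]
\item up to translations, these hypersurfaces correspond bijectively to the solutions $a$ for which $\Kscr_a$ is smooth,
\item if $m=2$, then $\Kscr_a$ is always smooth, and
\item if $m\geq3$, then for every $a$ the body $\Kscr_{ta}$ is smooth for all small $t>0$ and non-smooth for all large $t$.
\end{enumerate}
\end{theorem}

Theorems \ref{th:sets} and \ref{th:dim} are proved in Sect.~\ref{sec:convex} from the regularity theory of the Monge--Amp\`ere equation. The closest earlier results concern entire solutions of $\det D^2u=1+\sum a_j\delta_{x_j}$ in $\RR^n$, $n\geq3$. Mooney \cite{Mo} and Mooney and Rakshit \cite{MR} constructed solutions that are singular between the masses, and Jin, Tu, and Xiong \cite{JTX} gave an explicit smallness condition excluding this. We borrow from \cite{MR} the use of Pogorelov's barrier.

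The proof of Theorem \ref{th:main} is in the spirit of Koebe's continuity method, with a degree computation in place of uniqueness. In Sect.~\ref{sec:compact} we prove that $\Phi$ is proper. The main point is that the conformal structure bounds the diameter of the surface. In Sect.~\ref{sec:existence} we compute the degree over domains with very small holes. There the surface is close to a round sphere, its planar faces are almost round discs, and \eqref{eq:EC} becomes an explicit equation for a point of hyperbolic $3$-space. Applications are collected in Sect.~\ref{sec:app}.

\section{Preliminaries}

We denote by $\BB$ the closed unit ball. Convergence of compact sets is in the Hausdorff distance. We identify $\overline\CC$ with $\s^2\subset\CC\times\RR$ by $\Pi(\zeta)=(2\zeta,|\zeta|^2-1)/(|\zeta|^2+1)$, and orient $K$-surfaces through their Gauss map.

\subsection{Constant curvature and the support function}
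Suppose that the Gauss map of a $K$-hypersurface is a diffeomorphism onto $\Sigma\subset\s^n$. Let $X:\Sigma\to\RR^{n+1}$ be its inverse and $h(p)=\langle X(p),p\rangle$ the support function. Then
\begin{equation}\label{eq:support}
X=\nabla h+hp,\qquad dX=A:=\nabla^2h+h\,{\rm I}>0,\qquad \det A=1.
\end{equation}
Conversely, every smooth solution $h$ gives a $K$-hypersurface. The $1$-homogeneous extension of $h$ is locally convex and has gradient $X$.

If $n=2$, the second fundamental form is $II=\langle A\,\cdot,\cdot\rangle$, and its area element is $d\sigma$. The parallel surface $p\mapsto X(p)+p$ has mean curvature $1/2$. Since $(A+{\rm I})^2=(2+\tr A)A$, its induced metric is conformal to $II$.

\subsection{The Minkowski problem}
Let $\Kscr\subset\RR^{n+1}$ be a convex body, $h_\Kscr$ its support function, and $F(\Kscr,p)$ its face with outer normal $p$. Its {\em area measure} is $\mu_\Kscr(\omega)=\Hcal^n(\bigcup_{p\in\omega}F(\Kscr,p))$. The following is classical; see \cite[Ch.~8]{Sc}.

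\begin{theorem}\label{th:Mink}
A finite Borel measure $\mu\geq0$ on $\s^n$ is the area measure of a convex body if and only if $\int p\,d\mu=0$ and $\mu$ is not concentrated on a great subsphere. If its centroid is placed at the origin, the body is unique and depends continuously on $\mu$ in the weak topology.
\end{theorem}

For $q\in\s^n$ consider the convex function $u(x)=h_\Kscr(q+x)$ on $q^\perp$. Its Monge--Amp\`ere measure is the image of $\langle p,q\rangle\mu_\Kscr$ under central projection from the hemisphere centered at $q$. In particular, $\det D^2u=(1+|x|^2)^{-(n+2)/2}$ in the Alexandrov sense wherever $\mu_\Kscr=\sigma$. The contact sets of $u$ with its supporting affine functions are the sections of the normal cones of $\Kscr$. So $\Kscr$ is smooth if and only if all these functions $u$ are strictly convex.

We need three facts on convex functions $u$ in an open set $\Omega\subset\RR^n$; see \cite{Ca} and \cite[Chs.~2--4]{Fi}.
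\begin{enumerate}
\item[\sf (R1)] (Alexandrov) If $n=2$ and $\det D^2u\geq c>0$, then $u$ is strictly convex.
\item[\sf (R2)] (Caffarelli) If $0<c\leq\det D^2u\leq C$, then a contact set of $u$ with more than one point has no extreme point in $\Omega$.
\item[\sf (R3)] If $u$ is strictly convex and $\det D^2u$ is a smooth positive function, then $u$ is smooth.
\end{enumerate}

\subsection{Circular domains and moduli}
By Koebe's theorem, the complement of $m$ disjoint closed Jordan discs in $\overline\CC$ is conformal to a circular domain, and the conformal map is unique up to M\"obius transformations \cite[Ch.~V]{Go}.

Let $m\geq3$. Let $\Zcal$ be the set of pairs $(z,r)$, where $z_1=0,\ z_2=1,\ z_3,\dots,z_{m-1}\in\CC$ are distinct, $z_m=\infty$, and $r\in(0,\infty)^m$. Two disjoint circles can be made concentric about $0$, uniquely up to $\zeta\mapsto\lambda\zeta$ once the inner one is chosen. Hence each element of $\Ucal_m$ has a unique representative whose complementary discs are
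\begin{equation}\label{eq:normal}
\{|\zeta-z_j|\leq r_j\}\quad(j<m),\qquad \{|\zeta|\geq1/r_m\},\qquad\text{with }(z,r)\in\Zcal.
\end{equation}
This identifies $\Ucal_m$ with an open subset of $\Zcal\subset\RR^{3m-6}$. It is connected, since one can first shrink the radii and then move the centers.

The {\em modulus} of a family of curves in a Riemannian surface is the infimum of $\int\varrho^2$ over the Borel functions $\varrho\geq0$ with $\int_\gamma\varrho\geq1$ for every curve $\gamma$ of the family. It is conformally invariant and subadditive, and it changes by a bounded factor under bi-Lipschitz maps. For disjoint non-degenerate continua set
\[
\Delta(F,F')=\dist(F,F')/\min\{\diam F,\diam F'\}.
\]
We use the following standard estimates \cite[Ch.~1]{Va}.
\begin{enumerate}
\item[\sf (M)] The modulus of the family of curves joining $F$ to $F'$ in $\s^2$ tends to $0$ as $\Delta(F,F')\to\infty$. It is at least $\psi(\Delta(F,F'))$, for a positive decreasing function $\psi$ with $\psi(0^+)=\infty$.
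\end{enumerate}

A sequence of sets is {\em asymptotically round} if its terms lie between two concentric discs whose radii have ratio tending to $1$.

\begin{lemma}\label{lem:holes}
Let $g_k:\s^2-\bigcup_{j=1}^mE_j^k\to\s^2-\bigcup_{j=1}^m\widetilde E_j^k$ be conformal maps between complements of disjoint closed Jordan discs, respecting the numbering. Assume that $E_j^k\to\{q_j\}$ with the $q_j$ distinct, and that all $g_k$ fix three given points outside $\{q_1,\dots,q_m\}$.

Then $\widetilde E_j^k\to\{q_j\}$, and $\diam\widetilde E_j^k/\diam E_j^k$ stays between positive constants. This ratio tends to $1$ if both $E_j^k$ and $\widetilde E_j^k$ are asymptotically round.
\end{lemma}
\begin{proof}
Locally the $g_k$ are univalent and omit two fixed values, so they form a normal family on $\s^2-\{q_1,\dots,q_m\}$. Any limit fixes three points. It is therefore injective, hence M\"obius, hence the identity.

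Let $C$ be a small circle about $q_j$. Then $g_k(C)\to C$, and $g_k(C)$ separates $\widetilde E_j^k$ from the fixed points. This gives $\widetilde E_j^k\to\{q_j\}$. Choose a coordinate in which $q_j=0$ and $C$ is the unit circle. The ring between $E_j^k$ and $C$ is conformal to $\{1<|\zeta|<R_k\}$, where
\[
\log R_k=\log(2/\diam E_j^k)+O(1)
\]
by monotonicity and Gr\"otzsch's module theorem \cite[Ch.~II]{LV}. If $E^k_j$ is asymptotically round, monotonicity improves $O(1)$ to $o(1)$. The same applies to the ring between $\widetilde E_j^k$ and $g_k(C)$, which has the same $R_k$.
\end{proof}

\section{Convexity and the equilibrium condition}\label{sec:convex}

Here we prove Theorems \ref{th:sets} and \ref{th:dim}. The first claim uses a known device for extending locally convex functions across thin sets; compare \cite{TT}.

\begin{claim}\label{cla:convex}
Let $n\geq2$, let $E\subset\s^n$ be compact with $\Hcal^1(E)=0$, and let $S$ be a $K$-hypersurface whose Gauss map is a diffeomorphism onto $\s^n-E$. Then $S$ is embedded as an open subset of the boundary of a smooth convex body $\Kscr$. Moreover $\mu_\Kscr=\sigma+\nu$, where $\nu\geq0$ is supported in $E$ and $\int p\,d\nu=0$.
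\end{claim}
\begin{proof}
Fix $p\notin E$. The directions at $p$ of the meridians meeting $E-\{-p\}$ form a null set, being a locally Lipschitz image of $E-\{-p\}$. So for a dense set of points $q$, the shortest arc from $p$ to $q$ misses $E$. For these $q$ the function $h$ is convex on the segment $[p,q]$, and thus
\[
h(q)\geq h(p)+\langle X(p),q-p\rangle=\langle X(p),q\rangle .
\]
By continuity this holds for all $p,q\notin E$. Taking finitely many $q$ which positively span $\RR^{n+1}$, we see that $S$ is bounded. Its closed convex hull $\Kscr$ is a convex body with $h_\Kscr=h$ off $E$. Since $h$ is differentiable, $F(\Kscr,p)=\{X(p)\}$ for $p\notin E$. Hence $\mu_\Kscr=\sigma$ off $E$, and we take $\nu=\mu_\Kscr|_E$.

If a point of $\partial\Kscr$ had two outer normals, then $h_\Kscr$ would be linear along the arc joining them. A subarc misses $E$, and this contradicts $A>0$. So $\Kscr$ is smooth. Its Gauss map is continuous, and $X$ is a homeomorphism onto the preimage of $\s^n-E$.
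\end{proof}

\begin{claim}\label{cla:converse}
Let $E$ and $\nu$ be as in Claim \ref{cla:convex}, and let $\Kscr$ be any smooth convex body with $\mu_\Kscr=\sigma+\nu$. Then the points of $\partial \Kscr$ with normal outside $E$ form a $K$-hypersurface whose Gauss map is a diffeomorphism onto $\s^n-E$. Its non-removable punctures form the support of $\nu$.
\end{claim}
\begin{proof}
By {\sf (R3)}, $h_\Kscr$ is smooth and solves \eqref{eq:support} off the support of $\nu$. Conversely, if $h_\Kscr$ is smooth near a point, then $\det A=1$ there by continuity, and so $\mu_\Kscr=\sigma$ there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sets}]
Given $\nu$, Theorem \ref{th:Mink} provides a body with area measure $\sigma+\nu$, unique up to translations. It is smooth by {\sf (R1)}. The two claims finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:dim}]
The two claims and Theorem \ref{th:Mink} give {\sf (I)} and the necessity of \eqref{eq:EC}. Its sufficiency will follow from {\sf (II)} and {\sf (III)}.

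The outer normals at a point of $\partial\Kscr_a$ lie in an open hemisphere, so they form a compact contact set in a suitable chart. If this set is not a point, it has at least two extreme points, and by {\sf (R2)} these are among the $p_j$. Thus $\Kscr_a$ is smooth if and only if the faces $F(\Kscr_a,p_j)$ are pairwise disjoint. If $m=2$ they lie in distinct parallel hyperplanes, which proves {\sf (II)}. As $t\to0$ we have $\Kscr_{ta}\to\BB$ and so $F(\Kscr_{ta},p_j)\to\{p_j\}$. This proves the first half of {\sf (III)}.

Now let $m\geq3$ and $t\to\infty$. The span $W$ of the $p_j$ has dimension $l\geq2$. Write $x=x'+x''\in W\oplus W^\perp$, and let $\Kscr'_t$ be the image of $\Kscr_{ta}$ under $x\mapsto t^{-l/n}(tx'+x'')$. The cofactor matrix of this map is $x\mapsto x'/t+x''$. Hence, for every continuous positively $1$-homogeneous $f$,
\begin{equation}\label{eq:affine}
\int f\,d\mu_{\Kscr'_t}=\sum_j a_jf(p_j)+\int f(p'/t+p'')\,d\sigma(p).
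\end{equation}
So $\mu_{\Kscr'_t}$ converges to $\sum a_j\delta_{p_j}$ plus a positive uniform measure on $\s^n\cap W^\perp$. This limit is the area measure of $Q\times B$, where $Q\subset W$ is a polytope with facet normals $p_1,\dots,p_m$ and $B\subset W^\perp$ is a ball. To see this, apply Theorem \ref{th:Mink} in $W$ and adjust the scales of the two factors. (If $W^\perp=0$, the uniform measure and $B$ are absent.) Therefore $\Kscr'_t\to Q\times B$ after translations.

Choose adjacent facets of $Q$, say with normals $p_1$ and $p_2$. Place the origin at a relative interior point of their intersection and at the center of $B$. Work in the chart centered at $q=(p_1+p_2)/|p_1+p_2|$. The functions $u_t$ associated with $\Kscr'_t$ converge locally uniformly to a function $u\geq0$ whose zero set is the segment $J$ with endpoints corresponding to $p_1$ and $p_2$. No other $p_j$ corresponds to a point of $J$. Let $\Omega$ be a bounded convex open neighborhood of $J$ whose closure has the same property. By \eqref{eq:affine}, on $\Omega$ minus the endpoints of $J$,
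\[
\det D^2u_t=t^l\,|t(q+x')+x''|^{-n-2}\leq t^{l-n-2}\leq1/t .
\]
Subtract from $u_t$ an affine function tending to $0$, so that $u_t$ vanishes at the endpoints of $J$.

Take orthonormal coordinates $(\xi,s)\in\RR^{n-1}\times\RR$ with $J\subset\{\xi=0\}$. Set $\gamma=2-2/n\in(1,2)$ and $b=|\xi|^\gamma(R+s^2)$. For $\xi\neq0$,
\[
\det D^2b=\big(\gamma(R+s^2)\big)^{n-2}\big(2\gamma(\gamma-1)(R+s^2)-4\gamma^2s^2\big).
\]
Fix $R$ so large that $D^2b>0$ and $\det D^2b\geq1$ on $\Omega\cap\{\xi\neq0\}$. Then fix $\eta>0$ with $\eta b<u$ on $\partial\Omega$.

Suppose that $t$ is large and $\Kscr'_t$ is smooth. Then $u_t$ is strictly convex, so it is negative inside $J$, and by {\sf (R3)} it is smooth in $\Omega$ off the endpoints of $J$. Hence $\eta b-u_t$ attains a positive maximum at a point of $\Omega$ where $u_t$ is smooth. There $\xi\neq0$, because $\gamma<2$. Thus $\eta D^2b\leq D^2u_t$ at that point, and $\eta^n\leq1/t$. This is false for large $t$.
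\end{proof}

\section{Compactness}\label{sec:compact}

From now on $n=2$. In this section $m\geq3$, and we show that $\Phi$ is continuous and proper.

Given $(p,a)$ satisfying \eqref{eq:EC}, let $\Kscr$ be the body with area measure $\sigma+\sum a_j\delta_{p_j}$ and centroid $0$, and let $S\subset\partial\Kscr$ be the associated $K$-surface. Set
\[
\Lscr=\Kscr+\BB,\qquad F_j=F(\Lscr,p_j)=F(\Kscr,p_j)+p_j,\qquad M=\partial\Lscr-\textstyle\bigcup_jF_j .
\]
The $F_j$ are disjoint planar convex discs of areas $a_j$. The surface $M$ is parallel to $S$, so its induced metric gives the extrinsic conformal structure of $S$. For a sequence $(p^k,a^k)$ all these objects carry an index $k$.

Every point of $\partial\Lscr$ is touched by a unit ball contained in $\Lscr$, and $\BB\subset\Lscr$. Thus the radial parametrization $\rho:\s^2\to\partial\Lscr$ is bi-Lipschitz and $\Ccal^{1,1}$, with bounds depending only on an upper bound for $\diam\Kscr$. Solving the Beltrami equation gives a conformal $\Ccal^1$ diffeomorphism $\phi:\partial\Lscr\to\s^2$. We put $G_j=\phi(F_j)$, so that $\Phi(p,a)$ is the circular domain conformal to $\s^2-\bigcup_j G_j$.

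If $\Kscr_k\to\Kscr$, then $\rho_k\to\rho$ in $\Ccal^{1,1/2}$, and the Beltrami coefficients converge in $\Ccal^{0,1/2}$. By the continuous dependence of normalized solutions and the Schauder estimates \cite[Chs.~5 and 15]{AIM}, we may choose $\phi_k$ so that
\begin{equation}\label{eq:unif}
\phi_k\circ\rho_k\to\phi\circ\rho\quad\text{in }\Ccal^1(\s^2).
\end{equation}
This also applies when $\Kscr=\BB$, and in that case we take $\phi(x)=x/2$.

\begin{claim}\label{cla:cont}
$\Phi$ is continuous.
\end{claim}
\begin{proof}
Let $(p^k,a^k)\to(p,a)$, so that $\Kscr_k\to\Kscr$. Any limit of $F_j^k$ is a compact convex subset of $F_j$ of area $a_j$, hence is $F_j$. By \eqref{eq:unif}, $G_j^k\to G_j$.

We may assume $\infty\in\phi(M)$. Let $f_k(\zeta)=\zeta+O(1/\zeta)$ map $\phi_k(M_k)$ conformally onto a circular domain. Along a subsequence, $f_k$ converges to a univalent map $f$ on $\phi(M)$, and the complementary discs converge to discs or points $D_j$. The $D_j$ are disjoint, being separated by the images under $f$ of Jordan curves surrounding the $G_j$. By Carath\'eodory's kernel theorem \cite[Ch.~V, \S5]{Go}, the image of $f$ is $\overline\CC-\bigcup_j D_j$. No $D_j$ is a point, since otherwise $f^{-1}$ would extend to it and $G_j$ would be a point. So the limit domain represents $\Phi(p,a)$.
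\end{proof}

Let $\Lambda_{ij}$ be the modulus of the family of arcs in $M$ running from the $i$-th end to the $j$-th end, and let $\Lambda=\sum_{i<j}\Lambda_{ij}$. These numbers depend only on $\Phi(p,a)$. The following is the key estimate.

\begin{lemma}\label{lem:diam}
If $d=\diam\Kscr$, then $d/3\leq 8\pi+\sqrt{8\pi\Lambda d}$. In particular, an upper bound for $\Lambda$ gives an upper bound for $d$.
\end{lemma}
\begin{proof}
Move $\Kscr$ so that $0$ and $de_1$ belong to it. Then $d\max\{\langle p,e_1\rangle,0\}\leq h(p)\leq d$, and
\[
3\,{\rm vol}(\Kscr)=\int h\,d\mu_\Kscr\geq\int h\,d\sigma\geq\pi d .
\]
So some section $\Kscr\cap\{x_1=t_0\}$ has area at least $\pi/3$. Consider the cones over it with vertices $0$ and $de_1$. They show that for each $t\in[d/3,2d/3]$ the section $\Kscr\cap\{x_1=t\}$ has area at least $\pi/27$. By the isoperimetric inequality its boundary $\Gamma_t$ has length greater than $1$.

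Suppose that $\Gamma_t$ meets at most one of the $m$ planar faces of $\Kscr$. Then $\Gamma_t-S$ is contained in a segment, so $\Gamma_t\cap S$ has length greater than $1/2$. As $S$ has area $4\pi$, the coarea formula shows that these values of $t$ form a set of measure at most $8\pi$. For every other $t\in[d/3,2d/3]$, the set $\Gamma_t\cap S$ contains an arc joining two different ends, because the faces are disjoint.

Next, $|dx_1|^2_{II}\leq\tr A=\Delta_{\s^2} h+2h$. Since $\nabla h$ is bounded, the integral of $\Delta_{\s^2} h$ over the punctured sphere vanishes. Therefore
\[
\int_S|dx_1|^2_{II}\,d\sigma\leq2\int h\,d\sigma\leq8\pi d .
\]
Let $\varrho$ be admissible, in the metric $II$, for the family of all arcs joining different ends. The coarea formula in this metric gives
\[
\frac d3-8\pi\leq\int_S\varrho\,|dx_1|_{II}\,d\sigma\leq\Big(8\pi d\int_S\varrho^2\,d\sigma\Big)^{1/2}.
\]
The infimum of $\int\varrho^2$ is at most $\Lambda$, and the lemma follows.
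\end{proof}

Every curve in $\partial\Lscr$ from $F_i$ to $F_j$ contains an arc in $M$ joining two different ends. Hence {\sf (M)} implies that, as long as $\diam\Kscr$ stays bounded,
\begin{equation}\label{eq:moduli}
\Lambda\geq c\,\psi\big(\Delta(F_i,F_j)/c\big),\qquad\text{and}\qquad \Lambda_{ij}\to0\ \text{ if }\ \Delta(F_i,F_j)\to\infty,
\end{equation}
with a uniform constant $c>0$.

\begin{claim}\label{cla:proper}
$\Phi$ is proper.
\end{claim}
\begin{proof}
Suppose that $\Phi(p^k,a^k)$ converges in $\Ucal_m$. These circular domains are uniformly bi-Lipschitz to their limit, so all $\Lambda_{ij}^k$ stay between positive constants. By Lemma \ref{lem:diam} the bodies $\Kscr_k$ are bounded. Pass to a subsequence such that $p_j^k\to p_j$, $a_j^k\to a_j\geq0$, and $F_j^k\to F_j^\infty$. Then $\Kscr_k\to\Kscr$, where $\mu_\Kscr=\sigma+\sum a_j\delta_{p_j}$, and $F_j^\infty$ is a compact convex subset of $F(\Lscr,p_j)$ of area $a_j$. We must show that the $a_j$ are positive and the $p_j$ distinct.

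No $F_j^\infty$ is a point. Indeed, \eqref{eq:EC} for $(p^k,a^k)$ yields an index $i$ with $\langle p_i,p_j\rangle\leq0$. Then $F_i^\infty\cap F_j^\infty=\emptyset$, because $\Lscr$ is smooth. If $F_j^\infty$ were a point, \eqref{eq:moduli} would give $\Lambda^k_{ij}\to0$. It follows that the $F_j^\infty$ are pairwise disjoint, since otherwise \eqref{eq:moduli} would give $\Lambda^k\to\infty$.

Fix $j$. The face $F(\Lscr,p_j)$ has area $\sum_{p_i=p_j}a_i$. If this were zero, $h_\Kscr$ would be smooth near $p_j$ by Theorem \ref{th:sets}, and the face would be a point. This is impossible, as it contains $F^\infty_j$. So the face is a convex disc. The disjoint compact sets $F_i^\infty$ with $p_i=p_j$ have full measure in it, and hence cover it. By connectedness there is only one of them. Thus $p_i\neq p_j$ for $i\neq j$, and $a_j>0$.
\end{proof}

\section{Existence}\label{sec:existence}

We keep $m\geq3$ until the final proof. We first define an explicit map $\Psi:\Pcal_m\to\Zcal$, and then show that it describes $\Phi$ near the round sphere.

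Let $p_1,\dots,p_m\in\s^2$ be distinct and $a\in(0,\infty)^m$, not yet subject to \eqref{eq:EC}. Let $T:\s^2\to\overline\CC$ be the M\"obius map sending $p_1,p_2,p_m$ to $0,1,\infty$. Put
\begin{equation}\label{eq:Psi}
z_j=T(p_j),\qquad r_j=\|dT(p_j)\|\sqrt{a_j/4\pi}.
\end{equation}
The norm is taken from the spherical to the Euclidean metric, and $1/T$ replaces $T$ in the definition of $r_m$. After a unique rotation of $p$ we have $T^{-1}(\zeta)=\Pi((\zeta-w)/t)$, with $(w,t)\in\CC\times(0,\infty)$. So $(z,r,w,t)$ are global coordinates on the space of pairs $(p,a)$ modulo rotations. With $d_j=t^2+|z_j-w|^2$, we have
\[
p_j=\frac{\big(2t(z_j-w),\,|z_j-w|^2-t^2\big)}{d_j},\qquad a_j=\frac{16\pi t^2r_j^2}{d_j^2}\qquad(j<m),
\]
while $p_m=(0,1)$ and $a_m=16\pi t^2r_m^2$. Thus $\sum a_jp_j=16\pi t^2\,V$, where
\[
V(z,r,w,t)=\Big(2t\sum_{j<m}r_j^2\,\frac{z_j-w}{d_j^3}\ ,\ \ r_m^2+\sum_{j<m}r_j^2\,\frac{|z_j-w|^2-t^2}{d_j^3}\Big).
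\]

The map $(p,a)\mapsto\sum a_jp_j$ is a submersion, and at its zeros the differential vanishes along the rotation orbits. So $0$ is a regular value of $V$, and $\Pcal_m=V^{-1}(0)$ is an orientable manifold of dimension $3m-6$. Define $\Psi(p,a)=(z,r)$. We orient the level set $\Pcal_m$ so that the Jacobian of $\Psi$ has the sign of $\det\partial V/\partial(w,t)$.

\begin{claim}\label{cla:model}
Some $y\in\Zcal$ has exactly $m-1$ preimages under $\Psi$, and the Jacobian of $\Psi$ is positive at each of them.
\end{claim}
\begin{proof}
Fix $z$, and take $r_m=1$ and $r_j=\eta^2$ for $j<m$, with $\eta>0$ small. At a zero of $V$ the last component gives $1\leq\sum_{j<m}\eta^4/d_j^2$. So $d_i\leq\sqrt m\,\eta^2$ for some $i<m$. Write $w=z_i+\eta\omega$, $t=\eta s$, and $\tau^2=s^2+|\omega|^2$. In the region $\tau^2\leq\sqrt m$,
\[
V=\Big(-2s\Big[\frac{\omega}{\tau^6}+O(\eta^5)\Big]\ ,\ \ 1+\frac{|\omega|^2-s^2}{\tau^6}+O(\eta^4)\Big),
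\]
and the derivatives of the error terms in $(\omega,s)$ obey the same bounds. At a zero, the first component gives $|\omega|/\tau=O(\eta^5)$. The second then gives $(\omega,s)\to(0,1)$ as $\eta\to0$.

For $\eta=0$, the point $(0,1)$ is a zero with Jacobian matrix ${\rm diag}(-2,-2,4)$. By the implicit function theorem, for small $\eta$ there is exactly one zero for each $i<m$, and its Jacobian is positive.
\end{proof}

Consider now a sequence $(p^k,a^k)$ satisfying \eqref{eq:EC}, with $a^k\to0$. Then $\Lscr_k\to2\BB$. By \eqref{eq:unif}, each $G_j^k$ lies within distance $o(1)$ of $p_j^k$, and $\phi_k$ multiplies lengths by $\frac12+o(1)$. In particular,
\begin{equation}\label{eq:areadiam}
a_j^k\leq C(\diam G_j^k)^2 .
\end{equation}
The conformal structure detects the diameters of the faces, whereas \eqref{eq:EC} involves their areas. We therefore need a converse of \eqref{eq:areadiam}. The last step of its proof is a classical characterization of the disc; see \cite{Sh}.

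\begin{lemma}\label{lem:round}
Assume that $a^k\to0$ and that $p_i^k$ stays at distance bounded below from the other $p_j^k$. Then $G_i^k$ is asymptotically round, with radius $(1+o(1))\sqrt{a_i^k/4\pi}$.
\end{lemma}
\begin{proof}
Move $\Lscr_k$ so that it lies above $\CC\times\{0\}$ and $0\in F:=F_i^k\subset\CC\times\{0\}$. Over a small fixed disc about $0$, the lower boundary of $\Lscr_k$ meets no other $F^k_j$ and is the graph of a function $v_k$. These functions are bounded in $\Ccal^{1,1}$ and converge in $\Ccal^1$ to $2-\sqrt{4-|z|^2}$.

On $F$ we have $\nabla v_k=0$. Off $F$, the mean curvature equation reads $\Delta v_k=1+O(|\nabla v_k|^2)$. So the Lipschitz function $g_k=4\partial_zv_k-\bar z$ equals $-\bar z$ on $F$, and almost everywhere
\[
\partial_{\bar z}g_k=e_k-\chi_F,\qquad |e_k(\zeta)|\leq C\dist(\zeta,F)^2 .
\]
Moreover, $g_k$ converges uniformly to a function which is $O(|z|^3)$.

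Let $\Ccal_F(z)=\frac1\pi\int_F(z-\zeta)^{-1}\,d\Hcal^2(\zeta)$ be the Cauchy transform of $F$. Fix a small $s>0$, and take $k$ so large that $F\subset\{|\zeta|<s/2\}$. Apply the Cauchy--Pompeiu formula to $g_k$ on $\{|\zeta|<s\}$, at $z\in F$ and at $0$, and subtract. This gives
\[
|\Ccal_F(z)-\Ccal_F(0)-\bar z|\leq\frac{2|z|}{s}\max_{|\zeta|=s}|g_k|+\frac{|z|}\pi\int_{|\zeta|<s}\frac{|e_k(\zeta)|}{|\zeta|\,|\zeta-z|}\,d\Hcal^2(\zeta).
\]
Since $0,z\in F$, we have $|e_k(\zeta)|\leq C|\zeta||\zeta-z|$. So the right-hand side is at most $C's^2|z|$ for large $k$, with $C'$ independent of $s$. As $s$ is arbitrary,
\begin{equation}\label{eq:cauchy}
|\Ccal_F(z)-\Ccal_F(0)-\bar z|\leq o(1)\,|z|\quad\text{uniformly for }z\in F.
\end{equation}

For any set $F$, comparison with a disc of the same area gives $|\Ccal_F|\leq2\sqrt{{\rm Area}(F)/\pi}$. By \eqref{eq:cauchy}, the convex sets $F_i^k/\sqrt{a_i^k}$, which have area $1$, are therefore uniformly bounded. Let $F_\infty$ be the limit of a subsequence. Inequality \eqref{eq:cauchy} is scale invariant, and the Cauchy transforms converge uniformly by the same bound applied to symmetric differences. Hence $\Ccal_{F_\infty}(z)-\bar z$ is constant on $F_\infty$, and after translating $F_\infty$ the constant is $0$.

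The function $z\,\Ccal_{F_\infty}(z)$ is continuous, is holomorphic on $\overline\CC-F_\infty$, and equals $|z|^2$ on $\partial F_\infty$. Being real on the boundary, it is constant outside $F_\infty$. So $F_\infty$ is a round disc. Thus $F_i^k$ is asymptotically round with radius $(1+o(1))\sqrt{a_i^k/\pi}$, and the lemma follows from \eqref{eq:unif}.
\end{proof}

\begin{claim}\label{cla:asym}
Assume that $a^k\to0$ and $p^k\to p$, with $p_1,\dots,p_m$ distinct. Write $\Phi(p^k,a^k)=(z^k,r^k)$ and $\Psi(p^k,a^k)=(\hat z^k,\hat r^k)$. Then $z_j^k-\hat z_j^k\to0$ for $j<m$, and $r_j^k/\hat r_j^k\to1$ for all $j$.
\end{claim}
\begin{proof}
Map $\s^2-\bigcup_j G_j^k$ conformally onto a circular domain $\s^2-\bigcup_j D_j^k$, fixing three given points outside $\{p_1,\dots,p_m\}$. By Lemmas \ref{lem:holes} and \ref{lem:round}, $D_j^k\to\{p_j\}$, and $D_j^k$ has radius $(1+o(1))\sqrt{a_j^k/4\pi}$. The M\"obius map that brings this domain to the form \eqref{eq:normal} sends points of $D_1^k,D_2^k,D_m^k$ to $0,1,\infty$. So it converges to the map $T$ associated with $p$. Now compare with \eqref{eq:Psi}.
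\end{proof}

The next claim shows that Claim \ref{cla:asym} accounts for all the surfaces over a domain with small holes.

\begin{claim}\label{cla:apriori}
Let $(z,r)\in\Zcal$ and $\epsilon_k\to0^+$, and assume that $\Phi(p^k,a^k)=(z,\epsilon_kr)$. Then a subsequence of $(p^k,a^k/\epsilon_k^2)$ converges in $\Pcal_m$ to a point of $\Psi^{-1}(z,r)$.
\end{claim}
\begin{proof}
By {\sf (M)} we have $\Lambda^k\to0$, so the bodies $\Kscr_k$ are bounded by Lemma \ref{lem:diam}. By \eqref{eq:moduli}, the second largest of the areas $a_j^k$ tends to $0$. By \eqref{eq:EC}, so does the largest.

Write the conformal map from the circular domain $(z,\epsilon_kr)$ onto $\s^2-\bigcup_j G_j^k$ as $T_k\circ g_k$, where $T_k$ is M\"obius and $g_k$ fixes three given points different from the $z_j$. Set $E_j^k=T_k^{-1}(G_j^k)$. Lemma \ref{lem:holes} gives
\begin{equation}\label{eq:size}
E_j^k\to\{z_j\},\qquad \epsilon_k/C\leq\diam E_j^k\leq C\epsilon_k,
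\end{equation}
with spherical diameters.

Suppose that $T_k$ has no convergent subsequence. Write it as a dilation composed on both sides with rotations. Along a subsequence we find $\zeta,q\in\s^2$ such that $T_k\to q$ on $\s^2-\{\zeta\}$ and $T_k^{-1}\to\zeta$ on $\s^2-\{q\}$, locally uniformly. On these sets the derivatives tend to $0$ locally uniformly. For every $j$ with $z_j\neq\zeta$, \eqref{eq:size} and \eqref{eq:areadiam} then give
\[
p_j^k\to q,\qquad a_j^k=o(\epsilon_k^2).
\]
By \eqref{eq:EC} the $p_j^k$ cannot all tend to $q$. So $\zeta=z_i$ for exactly one $i$. From $a_i^kp_i^k=-\sum_{j\neq i}a_j^kp_j^k$ we obtain $p_i^k\to-q$ and $a_i^k=o(\epsilon_k^2)$. Lemma \ref{lem:round} now applies and gives $\diam G_i^k=o(\epsilon_k)$. Since $G_i^k\to\{-q\}$ and $T_k^{-1}$ contracts near $-q$, also $\diam E_i^k=o(\epsilon_k)$. This contradicts \eqref{eq:size}.

Thus a subsequence of $T_k$ converges to a M\"obius map, and the $p_j^k$ converge to distinct points. By Claim \ref{cla:asym}, $\Psi(p^k,a^k/\epsilon_k^2)\to(z,r)$. By \eqref{eq:Psi}, each $a_j^k/\epsilon_k^2$ then has a finite positive limit, which proves the claim.
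\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
If $m=1$, Theorem \ref{th:sets} shows that a surface as in {\sf (i)} would be a once-punctured round sphere. This is conformally $\CC$ and not a disc, as was already shown in \cite{AS1}.

If $m=2$, take $c>0$ and $R(\theta)=\sqrt{c+\cos^2\theta}$ for $|\theta|<\pi/2$. The classical rotational $K$-surface
\[
X(\theta,\varphi)=\Big(R(\theta)e^{i\varphi},\ \int_0^\theta\frac{\cos^2s}{R(s)}\,ds\Big)
\]
has Gauss map $(\cos\theta\,e^{i\varphi},\sin\theta)$ and $II=R\cos\theta\,(R^{-2}d\theta^2+d\varphi^2)$. Its conformal length $\int_{-\pi/2}^{\pi/2}d\theta/R$ takes every positive value as $c$ varies. So every annulus occurs.

Let $m\geq3$. By Claims \ref{cla:cont} and \ref{cla:proper} and the connectedness of $\Ucal_m$, the degree of $\Phi$ is defined. For $\epsilon>0$ define $\Phi_\epsilon:\Pcal_m\to\Zcal$ by
\[
\Phi_\epsilon(p,a)=(z,r/\epsilon),\quad\text{where }(z,r)=\Phi(p,\epsilon^2a).
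\]
By Claim \ref{cla:asym}, $\Phi_\epsilon\to\Psi$ uniformly on compact sets as $\epsilon\to0$. Take $y$ as in Claim \ref{cla:model}, and small disjoint balls $\Wcal_1,\dots,\Wcal_{m-1}$ about its preimages. For small $\epsilon$,
\begin{equation}\label{eq:local}
\deg(\Phi_\epsilon,\Wcal_i,y)=\deg(\Psi,\Wcal_i,y)=1,
\end{equation}
and $\Phi_\epsilon^{-1}(y)\subset\bigcup_i\Wcal_i$ by Claim \ref{cla:apriori}. The two rescalings preserve orientation, being isotopic to the identity. Hence $\deg\Phi=m-1$. This proves {\sf (I)}. In particular $\Phi$ is onto, so {\sf (ii)} implies {\sf (i)}.

Equation \eqref{eq:local} persists for points near $y$. This gives a non-empty open set of domains with at least $m-1$ preimages.

The density in {\sf (II)} is a general property of the degree, due to Honkapohja \cite{Ho} for maps of spheres. We include a proof. Suppose that every fiber over a non-empty open set $O$ has fewer than $m-1$ points. Call a point of such a fiber {\em essential} if its local degree is non-zero. Choose $y_0\in O$ with the largest number $s$ of essential preimages $x_1,\dots,x_s$. Every $y'$ near $y_0$ has an essential preimage $\xi_i(y')$ near $x_i$, and by maximality exactly one. The same reasoning at $y'$ shows that $\xi_i$ is continuous. It is also injective, so by invariance of domain $\Phi$ is a homeomorphism near $x_i$. All these local degrees are therefore $\pm1$. Hence $m-1\leq s$, a contradiction.
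\end{proof}

\begin{remark}
For $m\geq4$ the points $p_j$ cannot be prescribed freely together with $U$. By Claim \ref{cla:apriori}, when the holes of $U$ shrink proportionally about fixed centers, the cross ratios of the $p_j$ tend to those of the centers.
\end{remark}

\section{Applications}\label{sec:app}

\subsection{Capillary surfaces}
The surface $M$ of Sect.~\ref{sec:compact} lies in the polyhedral region bounded by the planes of the $F_j$, and is tangent to these planes along its boundary. As observed in \cite{AS2}, it is thus a capillary surface with contact angle $\pi$. Theorem \ref{th:main} determines which conformal types occur.

\begin{corollary}
Every circular domain with $m\geq2$ boundary circles is conformal to the interior of an embedded, positively curved capillary surface with mean curvature $1/2$ and contact angle $\pi$ in a convex polyhedral region with $m$ faces.
\end{corollary}

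\subsection{Harmonic diffeomorphisms}
In \cite{AS1} the target is prescribed and the circular domain is produced by the construction. It is also proved there that no harmonic diffeomorphism maps the disc onto a once-punctured sphere. With Theorem \ref{th:main} we can prescribe the domain instead.

\begin{corollary}
A circular domain with $m\geq1$ boundary circles admits a harmonic diffeomorphism onto a finitely punctured round sphere if and only if $m\geq2$.
\end{corollary}

\subsection{A Hessian equation}
By \eqref{eq:support}, Theorem \ref{th:sets} extends \cite[Corollary 5.3]{AS2} from finite singular sets to all compact sets of length zero.

\begin{corollary}
Let $E\subset\s^2$ be compact with $\Hcal^1(E)=0$. Every smooth solution of
\[
\det(\nabla^2u+u\,{\rm I})=1,\qquad \nabla^2u+u\,{\rm I}>0\qquad\text{on }\s^2-E
\]
extends to a Lipschitz function on $\s^2$. Modulo linear functions, these solutions correspond bijectively to the finite Borel measures $\nu\geq0$ on $E$ with $\int p\,d\nu=0$.
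\end{corollary}

\end{document}
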